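# The Degrees of Freedom of MIMO Broadcast Channels with Delayed CSIT and Unequal Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degrees of freedom (DoF) region of the $K$-user MIMO broadcast channel (BC) with delayed channel state information at the transmitter (CSIT). The transmitter has at least as many antennas as all receivers together. For single-antenna receivers, Maddah-Ali and Tse proved that the region is given by a permutation bound, which Vaze and Varanasi generalized to arbitrary receivers. We show that this bound is not the DoF region in general, however many antennas the transmitter has. We derive a new inequality, valid for all codes, for one $n$-antenna receiver and three single-antenna receivers. It is strictly stronger than the permutation bound for $n\ge25$, and it yields the exact tradeoff among the four users as $n\to\infty$. With $K$ single-antenna receivers, we determine this tradeoff to leading order in $K$ for linear schemes, and find that the permutation bound is off by an unbounded factor. Finally, for all $K$ and all receivers, the bound is tight on the tuples whose DoF per antenna do not increase with the number of antennas.

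## I. Introduction

Maddah-Ali and Tse [1] discovered that completely outdated CSIT increases the DoF of a fast-fading BC. For $K$ single-antenna receivers and $M\ge K$ transmit antennas, they found the entire DoF region. Their converse orders the receivers and gives each one the outputs of its predecessors.

Vaze and Varanasi [2] extended this *permutation bound* to arbitrary antenna numbers. They proved it tight for two users and, building on [3], for a class of three-user channels. Further three-user cases were settled by Zhang and Wang [4]. To our knowledge, no stronger outer bound has been published.

These results suggest that the permutation bound is the DoF region whenever the transmitter has enough antennas. This paper shows that it is not, and quantifies the failure.

The reason is as follows. A receiver with a large array can exchange overheard symbols with each small receiver at almost no cost. However, the high-dimensional signals it needs make the observations of the small receivers independent of one another. Such slots create symbols common to two small receivers, but not to three. The permutation bound involves only the joint knowledge of sets of receivers, so it cannot see this difference.

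To make the argument valid for nonlinear codes, we show that the part of a transmit signal that is aligned at a receiver is an actual random variable, namely the leading digits of the signal. This step is an entropy version of the dimension profiles of Falconer and Howroyd [5]. Its proof is a collision estimate of the kind also used by Davoodi and Jafar [6].

For many users we consider linear schemes in the sense of [7]. There we use a Harder–Narasimhan-type chain of subspaces [8], the comparison principle of Topkis [9], and a leave-one-out argument. Our transmission schemes adapt those of [1] and the packet evolution method of Wang [10]. Theorem 2 is the MIMO counterpart of the results on one-sidedly fair rates for erasure channels in [10], [11].

Section II gives the model and the results. Sections III–VI contain the proofs, and Section VII lists what remains open.

## II. Channel Model and Main Results

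### A. The MIMO Gaussian BC

The transmitter has $M$ antennas. Receiver $k$ has $N_k$ antennas and observes
$$Y_k(t)=H_k(t)X(t)+Z_k(t),\qquad t=1,\dots,T.$$
All channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$, and $\mathbb E\|X(t)\|^2\le P$. Let $H(t)$ collect all channel matrices at time $t$, and let $H^t=(H(1),\dots,H(t))$. The messages $W_k$ are independent and uniform. The input $X(t)$ is a function of the messages and of $H^{t-1}$. The receivers know all channels.

The DoF region $\mathbf D$ is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k(P)/\log P$ of achievable rates. Logarithms written $\log$ are binary. We put $N(A)=\sum_{k\in A}N_k$ and $\eta_r=\sum_{i=1}^r1/i$.

By [2, Theorem 1], $\mathbf D\subseteq\mathbf D_{\rm out}$, where $\mathbf D_{\rm out}$ consists of the nonnegative tuples satisfying
$$\sum_i\frac{d_{\pi(i)}}{\min(M,N_{\pi(1)}+\dots+N_{\pi(i)})}\le1\quad\text{for every ordering }\pi. \tag{1}$$

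In a *linear scheme*, user $k$ has $m_k$ scalar symbols. Each entry of $X(t)$ is a linear form in all the symbols, with coefficients that are measurable functions of $H^{t-1}$. In the space of linear forms, define:

- $\mathcal W_k$, the span of the symbols of user $k$;
- $\mathcal V_k^t$, the span of its noiseless outputs up to time $t$;
- $\mathcal U_k^t=\mathcal W_k+\mathcal V_k^t$.

The scheme is *decodable* if $\mathcal W_k\subseteq\mathcal V_k^T$ almost surely for every $k$. The closure of the resulting tuples $(m_k/T)_k$ is denoted $\mathbf D_{\rm lin}$.

We have $\mathbf D_{\rm lin}\subseteq\mathbf D$. Indeed, scale each input to meet the power constraint and apply zero forcing. The remaining noise covariance is $1/P$ times an almost surely finite matrix that does not depend on $P$. Coding across blocks then achieves $m_k/T$ DoF.

### B. Main Results

The $(n,1^K)$ *channel* has a receiver $0$ with $n$ antennas and single-antenna receivers $1,\dots,K$.

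**Theorem 1.** *For the $(n,1^3)$ channel with any $M$, every tuple in $\mathbf D$ satisfies*
$$\Big(4+\frac9{n+3}\Big)d_0+(2n+6)(d_1+d_2)+(n+6)d_3\le4n+14, \tag{2}$$
*and the inequalities obtained by permuting users $1,2,3$. If $n\ge25$ and $M\ge n+3$, then $\mathbf D\ne\mathbf D_{\rm out}$.*

*Proof:* See Section III.

Adding users with zero DoF gives a counterexample for every number of users from four onward. The next theorem identifies a part of the bound that is always tight when $M$ is large.

**Theorem 2.** *Let $N_1\le\dots\le N_K$ and $M\ge\sum_kN_k$. A nonnegative tuple with $d_1/N_1\ge\dots\ge d_K/N_K$ belongs to $\mathbf D$ if and only if*
$$\sum_{k=1}^K\frac{d_k}{N_1+\dots+N_k}\le1 .$$
*In that case it belongs to $\mathbf D_{\rm lin}$.*

*Proof:* See Section IV.

Theorem 2 covers equal DoF for all users, and DoF proportional to the antenna numbers.

Now consider the $(n,1^K)$ channel with $M\ge n+K$. The DoF of the small receivers compete with those of receiver $0$ on the scale $1/n$. We therefore define the *loss* of receiver $0$ by
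$$L_n(x)=\min\{n-d_0:\ (d_0,x_1/n,\dots,x_K/n)\in\mathbf D\}.$$
Define $L_n^{\rm lin}$ and $L_n^{\rm out}$ in the same way from $\mathbf D_{\rm lin}$ and $\mathbf D_{\rm out}$. Placing receiver $0$ after $a$ small receivers in (1) gives, for fixed $x_1\ge\dots\ge x_K$,
$$L_n^{\rm out}(x)=\max_{0\le a\le K}\ \sum_{i=1}^a\Big(\frac{x_i}i-1\Big)+O(1/n). \tag{3}$$

**Theorem 3.** *Let $K=3$ and fix $x_1\ge x_2\ge x_3\ge0$. Then $L_n(x)$ and $L_n^{\rm lin}(x)$ both equal $L^*(x)+O(1/n)$, where*
$$L^*(x)=\max\Big\{0,\ x_1-1,\ x_1+\frac{x_2}2-2,\ x_1+\frac{x_2}2+\frac{x_3}3-3,\ \frac{2x_1+2x_2+x_3-5}4\Big\}.$$

*Proof:* See Section V.

**Theorem 4.** *Let $x_1=\dots=x_K=\xi>1$. For all integers $4\le r<s\le K$,*
$$\frac{(\xi-1)(\eta_s-\eta_r)-1}{1+1/r+s/K}\le\liminf_{n\to\infty}L_n^{\rm lin}\le\limsup_{n\to\infty}L_n^{\rm lin}\le(\xi-1)\eta_K. \tag{4}$$
*In particular, for fixed $\xi$ both limits equal $(\xi-1)\ln K+O(\ln\ln K)$.*

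*Proof:* See Section VI.

### C. A Comparison with the Permutation Bound

Let $n\to\infty$, and give every small receiver $2/n$ DoF. By (3), the permutation bound predicts that receiver $0$ loses one DoF, for every $K$. For $K=3$ the true loss is $5/4$. For large $K$, the best linear scheme loses $(1+o(1))\ln K$.

**Remark 1 (An unbounded factor).** Suppose receiver $0$ gives up $\ln K$ DoF. The permutation bound then allows $\xi\to\infty$ as $K\to\infty$. By (4), linear schemes reach only $\xi=2+o(1)$.

## III. Proof of Theorem 1

*Notation:* Let $\Lambda=\lceil\frac12\log P\rceil$. A *depth* is an integer in $\{0,\dots,\Lambda\}$. For a complex vector $v$, put $[v]_a=\lfloor2^{a-\Lambda}v\rfloor$, rounding real and imaginary parts. Then $[v]_a$ determines $[v]_{a'}$ for $a'\le a$, and depth $\Lambda$ is the noise level. Entropy is denoted by $\mathbb H$. Implied constants may depend on the antenna numbers.

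**Lemma 1.** *Let $\mathbb E\|X\|^2\le P$, let $G$ be a random element, and let $b_1,\dots,b_k$ be random depths. Let $g=(g_1,\dots,g_k)$ be i.i.d. $\mathcal{CN}(0,I_M)$ row vectors, independent of $(X,G,b_1,\dots,b_k)$. Let $2^{-\iota(a)}$ be the conditional probability, given $G$, of the realized value of $[X]_a$. Put*
$$\mu(a)=\iota(a)+2\sum_{r=1}^k(b_r-a)^+,$$
*let $a^*$ be the smallest minimizer of $\mu$, and let $F=([g_rX]_{b_r})_{r\le k}$. Then*
$$\mathbb H(F\mid G,g)=\mathbb E\mu(a^*)+O(\log\log P),\qquad \mathbb H([X]_{a^*}\mid F,G,g)=O(\log\log P).$$

*Proof:* See Section III-D.

### A. Receiver States

Fix a reliable code and put $d_k=R_k/\log P$. Let $Y_k^a(t)=[H_k(t)X(t)]_a$ and $\bar Y_k=Y_k^\Lambda$. We write $\mathsf h$ and $\mathsf i$ for entropy and mutual information conditioned on $H^T$ and divided by $T\log P$. For a depth process $a$, put
$$\langle a\rangle=\frac1{T\Lambda}\sum_t\mathbb E\,a(t).$$
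The symbols $\approx$, $\lesssim$ and $\gtrsim$ ignore terms that vanish as $T\to\infty$ and then $P\to\infty$.

The noisy output differs from $\bar Y_k$ by the noise plus a bounded term. Hence $I(W_k;Y_k\mid\bar Y_k,H^T)=O(T)$, and Fano's inequality gives
$$d_k\lesssim\mathsf i(W_k;\bar Y_k). \tag{5}$$

We recursively define states $S_j^t$ and $S_{ij}^t$ for distinct $i,j\in\{1,2,3\}$. Start with $S_j^0=W_j$ and $S_{ij}^0=(W_i,W_j)$. At time $t$, apply Lemma 1 to $X(t)$ with all $b_r=\Lambda$:

- Let $a_j(t)$ be the depth $a^*$ for $G=S_j^{t-1}$ and $k=1$.
- Let $\tilde a_{ij}(t)$ be the depth $a^*$ for $G=S_{ij}^{t-1}$ and $k=2$.
- Put $a_{ij}=\max(\tilde a_{ij},a_i,a_j)$.

These depths are functions of the messages and $H^{t-1}$. Let $\Gamma_t$ list all of them, so that $\mathbb H(\Gamma_t)=O(\log\log P)$. Set
$$S_j^t=\big(S_j^{t-1},\,H(t),\,\Gamma_t,\,\bar Y_j(t),\,[X(t)]_{a_j},\,(Y_k^{a_j}(t))_{k=1}^3\big),$$
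$$S_{ij}^t=\big(S_{ij}^{t-1},\,S_i^t,\,S_j^t,\,[X(t)]_{a_{ij}}\big).$$
Write $S_A=S_A^T$ and $S_{123}=(S_{12},S_{13},S_{23})$.

By Lemma 1, the digits of $X(t)$ added to a state cost $O(\log\log P)$ bits beyond its own outputs. Given $a_j$, $[X(t)]_{a_j}$ and $H(t)$, each $Y_k^{a_j}(t)$ has entropy $O(1)$. Thus $\mathsf h(S_A\mid W_A,\bar Y_A)\approx0$. Defining $\Delta_A=|A|-\mathsf h(\bar Y_A\mid W_A)$, we get
$$\mathsf h(S_A)\approx\sum_{j\in A}d_j+|A|-\Delta_A. \tag{6}$$
Apply the chain rule to $\mathsf h(S_A\mid W_A)$, and use Lemma 1 with $\iota\ge0$. This gives
$$\Delta_j\lesssim\langle a_j\rangle,\qquad\Delta_{ij}\lesssim2\langle a_{ij}\rangle. \tag{7}$$

Next we use the statistical equivalence of outputs, as in [2]. Given the past, the current outputs of different antennas are exchangeable, so their joint entropy per antenna is nonincreasing in their number. Consequently
$$\mathsf h(\bar Y_i,\bar Y_j\mid W_i)\le2\,\mathsf h(\bar Y_i\mid W_i),\qquad \mathsf h(\bar Y_0,\bar Y_{123}\mid W_{123})\le\tfrac{n+3}3\,\mathsf h(\bar Y_{123}\mid W_{123}).$$
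With (5) and $\mathsf h(\bar Y_j)\lesssim1$, these imply
$$\Delta_j\gtrsim d_j,\qquad\Delta_{ij}\gtrsim2d_i+d_j,\qquad\Delta_{123}\lesssim3-\frac{3d_0}{n+3}. \tag{8}$$

### B. The Small Receivers

Let $a_{\min}$ and $a_{\max}$ be the minimum and maximum of $a_{12},a_{13},a_{23}$.

**Lemma 2.** $\;2d_1+2d_2+d_3\lesssim2\langle a_{\min}\rangle+\langle a_{12}\rangle+\langle a_{\max}\rangle$.

*Proof:* Define
$$b=\min(a_1,a_2),\qquad m=\min(a_{13},a_{23}),\qquad q=(a_2-a_{13})^++(a_1-a_{23})^+,$$
$$C_t=Y_3^b(t),\qquad E_t=\big(Y_2^{a_1}(t),\,Y_1^{a_2}(t)\big).$$
The pair $(C_t,E_t)$ is a function of $S_1^t$, and also of $S_2^t$. Moreover, $C_t$ is a function of $S_3^t$. For the full sequences $C$ and $E$, it follows that
$$\mathsf h(C)+\mathsf h(E\mid S_3)\le\mathsf h(C,E)\le\mathsf i(S_1;S_2)\approx\Delta_{12}-\Delta_1-\Delta_2. \tag{9}$$

Given $b$ and $C_t$, the output $\bar Y_3(t)$ has at most $4^{\Lambda-b}$ possible values. Also $\mathsf h(\bar Y_3)\gtrsim d_3+1-\Delta_3$ by (5). Hence
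$$\mathsf h(C)\gtrsim d_3-\Delta_3+\langle b\rangle. \tag{10}$$

To bound $\mathsf h(E\mid S_3)$, we claim that
$$\mathbb H\big(\bar Y_3(t),E_t\mid S_3^{t-1},E^{t-1},H(t),\Gamma_t\big)\ge2\,\mathbb E(\Lambda-m+q)-O(\log\log P). \tag{11}$$

Let $\kappa=1$ if $a_{13}\le a_{23}$, and $\kappa=2$ otherwise. For $i=1,2$, let $F_i$ consist of the outputs of receivers $3$ and $i$ at the following depths: $(\Lambda,a_{3-i})$ when $\kappa=i$, and $(0,0)$ otherwise.

On the event $\kappa=i$, the pair $(\bar Y_3(t),E_t)$ determines $F_i$. In addition, $S_{i3}^{t-1}$ determines $(S_3^{t-1},E^{t-1})$. Outputs of depth zero have entropy $O(1)$. Splitting according to $\kappa$, the left side of (11) is therefore at least
$$\sum_{i=1}^2\mathbb H\big(F_i\mid S_{i3}^{t-1},H(t)\big)-O(\log\log P).$$

Apply Lemma 1 to each term. Always $\mu\ge0$. On the event $\kappa=1$,
$$\mu(a)=\iota(a)+c(a),\qquad c(a)=2(\Lambda-a)+2(a_2-a)^+.$$
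The definition of $\tilde a_{13}$ implies $\iota(a)\ge4(a-\tilde a_{13})^+$. Since $c$ is nonincreasing and $4$-Lipschitz,
$$\mu(a)\ge c(\tilde a_{13})\ge c(a_{13})=2(\Lambda-m+q).$$
The last equality uses $a_1\le a_{13}\le a_{23}$. The event $\kappa=2$ is symmetric. This proves (11).

By the chain rule, (11) gives $\mathsf h(E,S_3)\gtrsim d_3+1-\langle m\rangle+\langle q\rangle$. With (6),
$$\mathsf h(E\mid S_3)\gtrsim\Delta_3-\langle m\rangle+\langle q\rangle. \tag{12}$$
Combining (7)–(10) and (12) yields
$$d_1+d_2+d_3\lesssim\langle2a_{12}+m-q-b\rangle.$$
Adding $d_1+d_2\lesssim\langle a_1+a_2\rangle$ gives
$$2d_1+2d_2+d_3\lesssim\big\langle a_{12}+(a_{12}+m)+(\max(a_1,a_2)-q)\big\rangle .$$
Now $a_{12}+m\le a_{\min}+a_{\max}$. If $a_1\ge a_2$, then
$$\max(a_1,a_2)-q\le\min(a_1,a_{23})\le a_{\min},$$
and the case $a_2\ge a_1$ is symmetric. ∎

### C. The Large Receiver

For a depth process $a$, let $\Theta_a=(a(t),[X(t)]_{a(t)})_{t\le T}$. Given $\Theta_a$ and the channels, $\bar Y_0(t)$ has entropy at most $2n\,\mathbb E(\Lambda-a(t))+O(1)$. So for every $A\subseteq\{1,2,3\}$, (5) gives
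$$d_0\lesssim\mathsf h(\Theta_a\mid W_A)+n(1-\langle a\rangle). \tag{13}$$

The variable $\Theta_{a_{12}}$ is a function of $S_{12}$, and $\Theta_{a_{\max}}$ is a function of $S_{123}$. Therefore
$$n\langle a_{12}\rangle\lesssim n-d_0+2-\Delta_{12},\qquad n\langle a_{\max}\rangle\lesssim n-d_0+3-\Delta_{123}.$$

The variable $\Theta=\Theta_{a_{\min}}$ is a function of each of the three states $S_{ij}$. Han's inequality gives $\sum_{i<j}\mathsf h(S_{ij}\mid\Theta)\ge2\mathsf h(S_1,S_2,S_3\mid\Theta)$. Hence
$$\mathsf h(\Theta)\le\sum_{i<j}\mathsf h(S_{ij})-2\mathsf h(S_1,S_2,S_3)\approx2\Delta_{123}-\sum_{i<j}\Delta_{ij}.$$
With $A=\emptyset$, (13) becomes
$$n\langle a_{\min}\rangle\lesssim n-d_0+2\Delta_{123}-\sum_{i<j}\Delta_{ij}.$$

Substitute these three bounds in Lemma 2:
$$4d_0+n(2d_1+2d_2+d_3)\lesssim4n+5+3\Delta_{123}-2\sum_{i<j}\Delta_{ij}-\Delta_{12}.$$
By (8), $\sum_{i<j}\Delta_{ij}\gtrsim3(d_1+d_2+d_3)$, $\Delta_{12}\gtrsim0$, and $3\Delta_{123}\lesssim9-9d_0/(n+3)$. This proves (2).

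For the second assertion, take
$$d_1=d_2=d_3=d=\Big(1+\frac n2+\frac1{n+2}+\frac1{n+3}\Big)^{-1},\qquad d_0=\frac{n(n+1)}2\,d.$$
The left side of (1) equals $1$ when receiver $0$ is second or third. When receiver $0$ is first, it is smaller by $d\big(\frac n{n+1}-\frac12\big)\ge0$. When receiver $0$ is last, it is smaller by $\frac{nd}{n+3}\big(\frac{n+1}{2(n+2)}-\frac13\big)\ge0$. So the tuple lies in $\mathbf D_{\rm out}$.

At this tuple, the left side of (2) minus its right side equals
$$d\Big(\frac n2-13+\frac{25}{n+3}-\frac6{n+2}\Big),$$
which is positive for $n\ge25$. ∎

### D. Proof of Lemma 1

*Upper bound.* Describe $a^*$ and all $b_r$ using $O(\log\log P)$ bits. Then describe $[X]_{a^*}$ using its conditional distribution given $G$ at that depth. The expected cost is $\mathbb E\iota(a^*)$. After this, $[g_rX]_{b_r}$ has at most $O((1+\|g_r\|)^2)\,4^{(b_r-a^*)^+}$ possible values. Thus
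$$\mathbb H([X]_{a^*},F\mid G,g)\le\mathbb E\mu(a^*)+O(\log\log P). \tag{14}$$

*Lower bound.* Draw $X'$ from the conditional law of $X$ given $G$, independently of everything else given $G$. Let $p$ be the probability, over $X'$ alone, that $[g_rX']_{b_r}=[g_rX]_{b_r}$ for all $r$. The conditional probability given $(G,g)$ of the realized value of $(b_1,\dots,b_k,F)$ is at most $p$. By Jensen's inequality,
$$\mathbb H(b_1,\dots,b_k,F\mid G,g)\ge\mathbb E[-\log p]\ge\mathbb E[-\log\mathbb E_gp].$$

For fixed $X,X'$, let $a$ be the largest positive depth with $\|X-X'\|\le2^{\Lambda-a}$, or $a=0$ if there is none. The variable $|g_r(X-X')|^2$ is exponential with mean $\|X-X'\|^2$. So the $r$th equality holds with probability at most $8\cdot4^{-(b_r-a)^+}$.

Put $\beta_0=1$, and $\beta_a=\Pr\{\|X'-X\|\le2^{\Lambda-a}\mid X,G\}$ for $a\ge1$. Then
$$\mathbb E_gp\le8^k\,2^{-\mu(a^*)}\sum_{a=0}^\Lambda\beta_a2^{\iota(a)}.$$

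For $a\ge1$, the ball defining $\beta_a$ lies in the $3^{2M}$ quantization cubes around $X$. Summing over cubes gives $\mathbb E[\beta_a2^{\iota(a)}]\le3^{2M}$. The power constraint gives $\mathbb E\iota(0)=O(1)$. The logarithm of the last sum therefore has expectation $O(\log\log P)$. Hence
$$\mathbb H(F\mid G,g)\ge\mathbb E\mu(a^*)-O(\log\log P).$$
Together with (14), this proves both assertions. ∎

## IV. Proof of Theorem 2

The converse is (1). For achievability, the transmitter keeps a queue $Q(k,A)$ of linear forms for each set $A$ of users and each $k\in A$. It maintains two properties:

1. Every form in $Q(k,A)$ lies in $\mathcal U_j$ for all $j\in A$.
2. $\mathcal U_k$ is spanned by $\mathcal V_k$ and the forms in the queues of user $k$.

Initially $Q(k,\{k\})$ holds the symbols of user $k$. When all queues are empty, property 2 says that the scheme is decodable.

A *slot for $A$* works as follows. For each $k\in A$, choose a set $B_k$ of *helpers* outside $A$. Remove a vector $u_k$ of at most $N_k+N(B_k)$ forms from $Q(k,A)$. Send
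$$X=\sum_{k\in A}G_ku_k,$$
where the $G_k$ are independent Gaussian matrices. For each $i\in B_k$, append the $N_i$ entries of $H_iX$ to $Q(k,A\cup\{i\})$.

**Lemma 3.** *If $M\ge\sum_kN_k$, such a slot preserves both properties almost surely.*

*Proof:* The entries of $X$ lie in $\mathcal U_j$ for all $j\in A$, and receiver $i$ observes $H_iX$. This gives property 1. Property 2 is immediate for users outside $A$.

For $k\in A$, the space $\mathcal U_k$ does not change. Consider its quotient by the old $\mathcal V_k$ and the forms still queued for $k$. This quotient is spanned by $u_k$. We need it to be spanned by the new outputs of $k$ and its helpers.

This holds when $G_j=0$ for $j\ne k$ and $G_k$ and the channels are generic. Failure is thus confined to a proper algebraic subset of the current matrices, which has probability zero. ∎

By Fubini's theorem, the matrices $G_k$ can be fixed in advance.

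Now process the sets $A$ in order of increasing size, using all users outside $A$ as helpers. The number $t_k(A)$ of slots needed to empty $Q(k,A)$ satisfies $t_k(\{k\})=m_k/\sum_jN_j$ and, for $|A|\ge2$,
$$\big(N_k+N(A^c)\big)\,t_k(A)=\sum_{i\in A\setminus\{k\}}N_i\,t_k(A\setminus\{i\}).$$
For rational DoF tuples, a common scaling makes these numbers integers. Integration by parts shows that
$$t_k(A)=\int_0^\infty\frac{m_k}{e^{sN_k}-1}\,e^{-sN(A^c)}\prod_{i\in A}(1-e^{-sN_i})\,ds.$$

Both $m_k/N_k$ and $N_k/(e^{sN_k}-1)$ are nonincreasing in $k$. So $\max_{k\in A}t_k(A)$ is attained at $k=\min A$, and the total length is
$$\sum_k\ \sum_{A:\min A=k}t_k(A)=\sum_km_k\int_0^\infty e^{-s(N_1+\dots+N_k)}\,ds=\sum_k\frac{m_k}{N_1+\dots+N_k}.$$
Taking closures completes the proof. ∎

## V. Proof of Theorem 3

The first four terms of $L^*$ are lower bounds, up to $O(1/n)$, by (3). For the last term, substitute $d_0=n-L$ and $d_j=x_j/n$ in (2). This gives
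$$4L\ge2x_1+2x_2+x_3-5-O((1+L)/n).$$
It remains to prove achievability.

### A. Four Schedules

We describe the first three phases for general $K$. Let $\tau$ be a sufficiently divisible integer. All slots are of the type in Lemma 3.

*Phase 1.* For each small user $j$, send $x_j\tau$ symbols in slots for $\{j\}$ with helper $0$. This takes $O(\tau/n)$ slots. Pad $Q(j,\{0,j\})$ with zero forms to length $x_j\tau$.

*Phase 2.* Use $n\tau$ slots for $\{0\}$, with all small users as helpers. This sends $n(n+K)\tau$ symbols and leaves $n\tau$ forms in each $Q(0,\{0,j\})$.

*Phase 3.* Use $\tau$ slots for each $\{0,j\}$. User $0$ takes $n$ forms per slot without helpers, which empties its queues. User $j$ uses $x_j-1$ helpers on average, which empties $Q(j,\{0,j\})$.

*Phase 4.* Empty the remaining queues in $\ell\tau$ slots.

The total length is $(n+K+\ell)\tau+O(\tau/n)$. Hence
$$d_0=n-\ell+O(1/n),\qquad d_j=\frac{x_j}n\,(1-O(1/n)). \tag{15}$$
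For $K=3$ we need the following four pairs $(x;\ell)$.

- **$(1,1,1;0)$.** Phase 3 uses no helpers, and Phase 4 is empty.
- **$(2,2,1;1)$.** In Phase 3, users $1$ and $2$ help each other. Phase 4 has $\tau$ slots for $\{0,1,2\}$, without helpers.
- **$(\frac52,2,2;\frac32)$.** In Phase 3, user $1$ always helps users $2$ and $3$, and each of them helps user $1$ in three quarters of its slots. Phase 4 starts with $\tau/2$ slots for each of $\{0,1,2\}$ and $\{0,1,3\}$. In these, user $1$ uses the remaining receiver as a helper half of the time, and the other small user always does. Each small user then has $\tau/2$ forms left. These are cleared by $\tau/2$ slots for $\{0,1,2,3\}$.
- **$(3,3,3;\frac52)$.** The small users employ all available helpers in Phases 3 and 4. Phase 4 has $\tau/2$ slots for each $\{0,i,j\}$, followed by $\tau$ slots for $\{0,1,2,3\}$.

### B. Combining the Schedules

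Concatenating schedules forms convex combinations of the pairs $(x;\ell)$. We may also append the scheme of Theorem 2 for the first $r$ small users. For any $\rho\ge0$, this adds $\rho$ to each of $x_1,\dots,x_r$ and adds $\rho\eta_r$ to $\ell$. Formula (15) remains valid.

Raising any $x_j<1$ to $1$ does not change $L^*$, so assume $x_3\ge1$.

If $x_3\ge3$, start from $(3,3,3;\frac52)$. Append the schemes with $r=3,2,1$ in amounts $x_3-3$, $x_2-x_3$ and $x_1-x_2$. This gives $\ell=x_1+x_2/2+x_3/3-3$.

If $x_3\le3$, put $y_j=x_j-1$ and
$$\gamma=\max\{0,\ y_3-1,\ y_3/2-y_1+y_2\},\qquad\beta=y_3-2\gamma,\qquad\alpha=\min\{y_2-y_3,\ 1-\beta-\gamma\}.$$
These numbers are nonnegative and have sum at most one. Use the last three schedules with weights $\alpha,\beta,\gamma$, and give the first schedule the remaining weight. Append the scheme with $r=2$ in amount $y_2-y_3-\alpha=(y_2-1-\gamma)^+$. Append the scheme with $r=1$ in amount $y_1-y_2-\beta/2\ge0$. The result is the vector $x$ with
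$$\ell=y_1+\tfrac12\max\{\gamma,\ y_2-1\}=y_1+\tfrac12\max\{0,\ y_2-1,\ y_3/2-y_1+y_2\}\le L^*(x).$$

Finally, $L^*$ is Lipschitz. We can therefore remove the factor $1-O(1/n)$ in (15) by applying the construction to $(1+O(1/n))x$. ∎

## VI. Proof of Theorem 4

For the upper bound, use the schedule $(1,\dots,1;0)$ and append the scheme of Theorem 2 for all $K$ small users in amount $\xi-1$.

For the lower bound, fix a decodable linear scheme and put $\tau=T/n$. After discarding symbols, let each small user have $\xi\tau$ symbols, and write $m_0=(n-L)T$. It suffices to consider such schemes, because the resulting inequality is continuous in $\xi$ and $L$. We may assume that $L$ is bounded. Implied constants depend on $K$, $\xi$ and this bound.

Let $\mathcal X_t$ be the span of the entries of $X(t)$, and let $y_j(t)$ be the noiseless output of small user $j$. All statements below hold almost surely.

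### A. A Chain of Subspaces

For a subspace $C$ of linear forms and an integer $i\ge1$, define
$$f_{t,i}(C)=\sum_{j=1}^K\dim(C\cap\mathcal U_j^t)-i\dim C.$$
This function is supermodular, so it has a largest maximizer $C_{t,i}$.

We use the following comparison principle. Let $f,f'$ be supermodular with largest maximizers $C,C'$, and let $f'-f$ be nondecreasing. Then $C\subseteq C'$, because
$$f'(C+C')-f'(C')\ge f(C+C')-f(C')\ge f(C)-f(C\cap C')\ge0.$$

It follows that $C_{t,i}$ increases with $t$ and decreases with $i$. Independence of the spaces $\mathcal W_j$ gives $C_{0,i}=0$ for $i\ge2$. For $i\ge2$, put
$$J(t,i)=\{j:\ y_j(t)\in C_{t,i}+\mathcal U_j^{t-1}\}.$$

**Lemma 4.** *If $j\in J(t,i)$, then $\mathcal X_t\subseteq C_{t,i-1}+\mathcal U_j^{t-1}$. If $\mathcal X_t\not\subseteq C_{t,i-1}$, then $|J(t,i)|<i$.*

*Proof:* In $f_{t,i-1}$, replace $\mathcal U_j^t$ by $\mathcal U_j^{t-1}$. Call the new function $f'$ and its largest maximizer $C'$. Both $f'-f_{t,i}$ and $f_{t,i-1}-f'$ are nondecreasing. Thus
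$$C_{t,i}\subseteq C'\subseteq C_{t,i-1}.$$
The spaces $C'$, $\mathcal U_j^{t-1}$ and $\mathcal X_t$ do not depend on $H_j(t)$. So $y_j(t)\in C'+\mathcal U_j^{t-1}$ has conditional probability zero unless all of $\mathcal X_t$ lies in that space. This proves the first assertion.

Now suppose that adding $\mathcal X_t$ to $C_{t,i-1}$ raises its dimension by $e>0$. For each $j\in J(t,i)$, the dimension of the intersection with $\mathcal U_j^t$ also rises by $e$. Maximality forces $|J(t,i)|<i-1$. ∎

Let $w_i=\dim C_{T,i}$ and $\Phi_i=f_{T,i}(C_{T,i})\ge0$. Let $\mathcal T_i$ be the set of slots with $\mathcal X_t\not\subseteq C_{t,i}$.

**Lemma 5.** *For $i\ge2$,*
$$w_i\le\Phi_{i-1}-\Phi_i,\qquad\Phi_i\le\sum_t|J(t,i)|,\qquad K\xi\tau\le iw_i+\sum_{t\in\mathcal T_i}|J(t,i)|.$$

*Proof:* The first inequality follows by evaluating $f_{T,i-1}$ at $C_{T,i}$.

In slot $t$, the maximum of $f_{t,i}$ rises by at most $f_{t,i}(C_{t,i})-f_{t-1,i}(C_{t,i})$, which is at most $|J(t,i)|$. This gives the second inequality.

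For the third, follow the quantity
$$\sum_j\big[\dim(C+\mathcal U_j)-\dim(C+\mathcal V_j)\big]$$
with $C=C_{t,i}$. It starts at $K\xi\tau$, and decodability makes it zero at time $T$. Split each update into two steps.

First enlarge $C$, keeping the old $\mathcal U_j$ and $\mathcal V_j$. The quantity decreases by at most the increase in $\sum_j\dim(C\cap\mathcal U_j^{t-1})$. By maximality of $C_{t-1,i}$, this is at most $i$ times the increase in $\dim C$.

Then add the new outputs. Term $j$ decreases by at most one. It does so only if $y_j(t)$ lies in $C_{t,i}+\mathcal U_j^{t-1}$ but not in $C_{t,i}+\mathcal V_j^{t-1}$. This requires $j\in J(t,i)$ and $t\in\mathcal T_i$. Summing over $t$ proves the claim. ∎

### B. The Large Receiver

Let $\mathcal W_*=\sum_{j\ge1}\mathcal W_j$. Let $\gamma_t\le n$ be the increase of $\dim(\mathcal V_0+\mathcal W_*)$ in slot $t$, and put $\omega_t=1-\gamma_t/n$. Receiver $0$ decodes, so $\sum_t\gamma_t\ge m_0$. Hence
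$$\sum_t\omega_t\le L\tau. \tag{16}$$

By Lemma 4, every slot with $j\in J(t,i)$ has $\mathcal X_t\subseteq C_{T,i-1}+\mathcal V_j^T+\mathcal W_*$. The $\gamma_t$ of these slots therefore sum to at most $w_{i-1}+T$. Since $1=\omega_t+\gamma_t/n$, every set $\mathcal T$ of slots satisfies
$$\sum_{t\in\mathcal T}|J(t,i)|\le\sum_{t\in\mathcal T}\omega_t|J(t,i)|+K\tau+Kw_{i-1}/n. \tag{17}$$

We have $C_{T,1}\subseteq\sum_j\mathcal U_j^T$, so $w_1=O(T)$. Lemma 5, (16) and (17) then give $\Phi_2=O(\tau)$. Thus $w_i=O(\tau)$ for all $i\ge3$. For $i\ge4$, the last term of (17) is therefore $O(\tau/n)$. In particular,
$$\sum_{i=r+1}^sw_i\le\Phi_r\le K\tau\,(L+1+O(1/n)). \tag{18}$$

Let $\Omega_i$ be the sum of $\omega_t$ over the slots with $\mathcal X_t\subseteq C_{t,i-1}$ and $\mathcal X_t\not\subseteq C_{t,i}$. Each slot has this property for at most one $i$, so $\sum_i\Omega_i\le L\tau$. In the other slots of $\mathcal T_i$, Lemma 4 gives $|J(t,i)|<i$. Combining Lemma 5 with (16) and (17), for $i\ge4$,
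$$K\tau\,(\xi-1-O(1/n))\le iw_i+iL\tau+K\Omega_i.$$

Divide by $iK\tau$, sum over $r<i\le s$, and use (18):
$$(\xi-1)(\eta_s-\eta_r)\le1+L\Big(1+\frac sK+\frac1r\Big)+O(1/n).$$
This proves (4). For large $K$, choose $r=\lceil\ln K\rceil$ and $s=\lfloor K/\ln K\rfloor$ to obtain the last assertion. ∎

## VII. Conclusion

The Maddah-Ali–Tse characterization of the DoF region does not extend to unequal receivers, even with unlimited transmit antennas. For one large and three small receivers, one new inequality and its permutations complete the limiting tradeoff over all codes. For many small receivers, the linear tradeoff differs from the permutation bound by an unbounded factor.

These results do not determine the DoF region of every MIMO BC. Theorem 3 is exact only up to $O(1/n)$, and Theorem 1 does not decide whether the permutation bound is tight for $2\le n\le24$. The lower bound in Theorem 4 is proved only for linear schemes. Whether it holds for all codes remains open.
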